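\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator\des{des}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\val{val}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\CT{CT}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\oC}{\overline C}
\newcommand{\half}{\tfrac12}
\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}_q}

\title{Counting lattice paths by crossings, descents and major index:\\
a reflection principle for finite and affine Weyl groups}
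\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We enumerate $k$-tuples of lattice paths, for every $k$, by the number of crossings, the number of descents and the major index. The paths may lie in the plane, in a half-plane, in a strip, or on a cylinder. The four formulas are instances of a single theorem: a version of the Gessel--Zeilberger reflection principle in which the walls may be crossed, and in which all crossings and all turns are recorded. Elizalde's problems of one path crossing a line and of two paths crossing each other are the two cases where the Weyl group has order two. For paths with common endpoints, we express the answer as a Fredholm determinant and as a sum over skew tableaux. As $k\to\infty$ it becomes an infinite product, which specializes to the one that MacMahon proposed for solid partitions.
\end{abstract}

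\section{Introduction}\label{sec:intro}

\subsection{Background}

A tuple of $k$ lattice paths can be viewed as a single walk in $\R^k$. Two of the paths cross when the walk goes through a hyperplane, and the same is true when a path crosses a line. If these hyperplanes are the mirrors of a Weyl group, then the walks that avoid them are counted by the reflection principle of Gessel and Zeilberger~\cite{GZ}, which for the symmetric group gives the determinant of Lindstr\"om~\cite{Lin} and Gessel--Viennot~\cite{GV}. Reflecting part of a path creates or destroys a turn, so refinements by descents and major index require other arguments. They were obtained by Krattenthaler and Mohanty~\cite{KM} for a path in a strip, and by Krattenthaler~\cite{Krat-nonint,Krat-turns} for non-intersecting paths.

Elizalde~\cite{part1,part2} discovered that there are also explicit formulas when crossings are counted instead of forbidden. He treated one path crossing a line and two paths crossing each other, with respect to the major index in~\cite{part1}, and with respect to descents as well in~\cite{part2}. He left open in~\cite{part1} whether such formulas exist for more than two paths.

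In this paper we show that the reflection principle itself has an extension of this kind (Theorem~\ref{thm:main}). The sign of an element of the Weyl group is replaced by a product of factors $(z-R)/(1-zR)$, one for each inversion, where $z$ marks crossings and $R$ changes the row lengths of the arrays that encode the paths. This works for any number of paths and for the groups of types $A$, $B$, $\widetilde A$ and $\widetilde C$. In the affine types, the variable $q$ that marks the major index enters the factors. For paths with common endpoints the sum over the group can be evaluated, and the crossing variable $z$ comes to mark the size of the inner shape of a skew tableau (Theorems~\ref{thm:melon} and~\ref{thm:dyck}).

There is one limitation. Our formulas record the total number of crossings between paths, and they sum over the orbit of the final position under the group. In the plane, this means summing over all matchings of initial points with final points. For two paths the matching can be recovered from the parity of the number of crossings, and if the paths have a common final point there is nothing to match. For three or more paths with distinct endpoints, we do not separate the individual matchings.

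Our proof is a coordinate Bethe ansatz. The use of this method for root systems goes back to Gaudin~\cite{Gaudin}, and lattice versions on alcoves, related to Hall--Littlewood polynomials, were developed by van Diejen, Emsiz and Zurri\'an~\cite{vD,vDEZ}. The shape of our formula, a sum over a group of constant terms with one factor per inversion, is modeled on the formula of Tracy and Widom~\cite{TW} for the exclusion process. The planar case is close to the higher spin vertex models in~\cite{BP,ABW}, and a statistic on pairs of columns that amounts to counting crossings appears in a character formula of Feigin and Makedonskyi~\cite{FM}. What we add is that crossings and turns fit this method together, and that the major index is compatible with mirrors and with translations, even though it makes the weight of a turn depend on its position.

\subsection{Preliminaries}\label{sec:prelim}

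All paths have steps $N=(0,1)$ and $E=(1,0)$, and $\P_{A\to B}$ is the set of paths from $A$ to $B$. A {\em valley} (or {\em descent}) is a vertex between an $E$ and a following $N$, a {\em peak} is a vertex between an $N$ and a following $E$, and a {\em turn} is either of these. We write $\des(P)$ for the number of valleys of $P$, and $\maj(P)$ for the sum of $c+d$ over its valleys $(c,d)$. This is the usual major index when $P$ starts on the line $c+d=0$.

Consider a maximal run of consecutive common vertices of two paths $P$ and $Q$ that contains none of their endpoints. As in~\cite{part2}, we call it a {\em crossing} if each path leaves the run with the same kind of step with which it entered. The number of crossings is $\chi(P,Q)$.

We attach a variable $\xi_c$ to each column and a variable $\eta_d$ to each row, and let
$$\val(P)=\prod_{(c,d)\text{ valley of }P}\xi_c\eta_d.$$
Under the {\em principal specialization}
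\begin{equation}\label{eq:principal}
\xi_c=\eta_c=t^{1/2}q^c\qquad(c\in\Z),
\end{equation}
this weight is $t^{\des(P)}q^{\maj(P)}$. For $A=(x,y)$ and $B=(u,v)$, define
$$G_{A\to B}(w)=\prod_{x<c\le u}(1+\xi_cw)\prod_{y\le d<v}(1+\eta_d/w)$$
if $x\le u$ and $y\le v$, and $G_{A\to B}(w)=0$ otherwise. The coefficient of $w^r$ enumerates the two-rowed arrays of~\cite{KM,Krat-turns,part2} whose rows differ in length by $r$. Under~\eqref{eq:principal}, if $x+y=0$, the $q$-binomial theorem gives
\begin{equation}\label{eq:coef}
[w^r]\,G_{A\to B}(w)=t^{-r/2}q^{rx+r(r+1)/2}\sum_{n\ge0}t^nq^{n(n-r)}\qbin{u-x}{n}\qbin{v-y}{n-r}.
\end{equation}

We write $(z;z)_k=\prod_{i=1}^k(1-z^i)$ and $[k]_z!=(z;z)_k/(1-z)^k$. The symbol $\CT$ denotes the constant term in $w_1,\dots,w_k$, and fractions of the form $1/(1-zR)$ are always expanded in powers of~$z$. Our notation for partitions and Schur functions follows~\cite{Mac}.

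Section~\ref{sec:main} contains the statements of our results. The reflection principle is proved in Section~\ref{sec:proof-main}, and the formulas for paths with common endpoints are derived from it in Section~\ref{sec:proof-melon}.

\section{Main results}\label{sec:main}

\subsection{Tuples of paths in the plane}

We begin with the case that needs the least notation. Write $(x,y)\prec(x',y')$ if $x<x'$ and $y>y'$.

\begin{theorem}\label{thm:plane}
Let $A_1\prec\dots\prec A_k$ and $B_1\prec\dots\prec B_k$ be points in $\Z^2$. Then
$$
\sum_{\pi\in\Sym_k}\ \sum_{P_i\in\P_{A_i\to B_{\pi(i)}}}z^{\sum_{i<j}\chi(P_i,P_j)}\prod_{i=1}^k\val(P_i)
=\sum_{\pi\in\Sym_k}\CT\Bigg[\prod_{\substack{i<j\\ \pi(i)>\pi(j)}}\frac{z-w_i/w_j}{1-zw_i/w_j}\ \prod_{i=1}^kG_{A_i\to B_{\pi(i)}}(w_i)\Bigg].
$$
\end{theorem}

At $z=1$ the right-hand side is a permanent. At $z=0$ it is the determinant $\det\left([w^{i-j}]G_{A_i\to B_j}\right)$, of the kind found by Krattenthaler~\cite{Krat-nonint,Krat-turns}. For $k=2$, let $f_r=[w^{-r}]G_{A_1\to B_2}\cdot[w^r]G_{A_2\to B_1}$. Since
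\begin{equation}\label{eq:expand}
\frac{z-R}{1-zR}=-R+\sum_{r\ge1}z^r\left(R^{r-1}-R^{r+1}\right),
\end{equation}
the pairs with exactly $r\ge1$ crossings are enumerated by $f_{r-1}-f_{r+1}$. By~\eqref{eq:coef}, this is the result of~\cite[Theorem 2.2]{part2} for distinct endpoints.

\subsection{The reflection principle}\label{sec:reflection}

The {\em height} of a point $(c,d)$ is $d-c$. The height of an edge is that of its midpoint, so it belongs to $\Z+\half$. Edges are directed north or east, from their {\em tail} to their {\em head}. Fix an integer $\ell\ge1$, and consider the reflections $\rho_m(c,d)=(d-m,c+m)$ and the translation $\tau(c,d)=(c-\ell,d+\ell)$. They act on heights by $\rho_mh=2m-h$ and $\tau h=h+2\ell$. We choose a group $\Gamma$ of symmetries, and weights compatible with it, from the following table.
\begin{center}
\begin{tabular}{llllll}
 & & $\Gamma$ & weights & chamber $C$ & type\\ \hline
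I & plane & $\{1\}$ & arbitrary & $h_1>\dots>h_k$ & $A_{k-1}$\rule{0pt}{13pt}\\
II & one mirror & $\langle\rho_0\rangle$ & $\eta_c=\xi_c$ & $h_1>\dots>h_k>0$ & $B_k$\\
III & cylinder & $\langle\tau\rangle$ & as in \eqref{eq:principal} & $h_1>\dots>h_k>h_1-2\ell$ & $\widetilde A_{k-1}$\\
IV & two mirrors & $\langle\rho_0,\rho_\ell\rangle$ & as in \eqref{eq:principal} & $\ell>h_1>\dots>h_k>0$ & $\widetilde C_k$
\end{tabular}
\end{center}
Let $\HH$ be the set of affine forms on $\R^k$
$$\pm(h_i-\gamma h_j)\quad(i<j,\ \gamma\in\Gamma),\qquad\qquad\pm(h_i-m)\quad(\rho_m\in\Gamma),$$
where each sign is chosen so that the form is positive on $C$. The reflections in the corresponding hyperplanes generate a group $W$ of the stated type, and $C$ is one of its chambers. Set $z_H=z$ for forms $H$ of the first kind. For those of the second kind, set $z_H=z_0$ if $m/\ell$ is even and $z_H=z_1$ if it is odd. To $H=n_0+\sum_in_ih_i$ we associate the monomial $R_H=q^{n_0/2}\prod_iw_i^{n_i}$. For $\sigma\in W$, let
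$$\Inv(\sigma)=\{H\in\HH:H<0\text{ on }\sigma C\},\qquad S_\sigma(\bw)=\prod_{H\in\Inv(\sigma)}\frac{z_H-R_H}{1-z_HR_H}.$$

Next we describe the paths. An edge {\em leaves} an order ideal of $\Z^2$ if its tail is in the ideal and its head is not. The edges of a given height form an infinite staircase, so exactly one of them leaves each nonempty proper ideal. Fix nonempty proper $\Gamma$-invariant ideals $I\subseteq J$ such that $c+d$ is bounded on $J\setminus I$. The main example is $I=\{c+d<0\}$ and $J=\{c+d\le L\}$. A {\em path across} is a path whose first edge leaves $I$ and whose last edge leaves $J$ (they may be the same edge). Its weight is
$$\omega(P)=\prod_{(c,d)\text{ turn of }P}\sqrt{\xi_c\eta_d}.$$

Define ideals $I=I_0\subset I_1\subset\dots\subset I_n=J$, where $I_{s+1}$ is obtained by adding to $I_s$ the points of $J\setminus I_s$ with the smallest value of $c+d$. Given paths across $P_1,\dots,P_k$, let $h_i(s)$ be the height of the edge of $P_i$ that leaves $I_s$, and let $\bh(s)=(h_1(s),\dots,h_k(s))$. For $H\in\HH$, let $\chi_H$ be the number of sign changes, ignoring zeros, in the sequence
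\begin{equation}\label{eq:signs}
1,\ H(\bh(0)),\ H(\bh(1)),\ \dots,\ H(\bh(n)).
\end{equation}
If $\bh(0)\in C$, then $\chi_H$ is the number of crossings of $P_i$ with $\gamma P_j$, or with the line of height $m$ (see Lemma~\ref{lem:signs}). For $\ba,\bb\in(\Z+\half)^k$, our object of study is the polynomial
$$Z(\ba,\bb)=\sum_{\substack{P_1,\dots,P_k\\ \bh(0)=\ba,\ \bh(n)\in W\bb}}\ \prod_{H\in\HH}z_H^{\chi_H}\ \prod_{i=1}^k\omega(P_i).$$

Finally, we need a version of $G_{A\to B}$ for edges. Let $\beta(e)=(\xi_cw)^{1/2}$ if $e$ is an $N$ edge in column~$c$, and $\beta(e)=(\eta_d/w)^{1/2}$ if it is an $E$ edge in row $d$. If $e$ has tail $(x,y)\in J$ and $f$ has head $(u,v)\notin J$, let
\begin{equation}\label{eq:F}
F(e,f;w)=\beta(e)\beta(f)\prod_{x<c<u}(1+\xi_cw)\prod_{y<d<v}(1+\eta_d/w).
\end{equation}
If $u\le x$, the first product stands for $\prod_{u\le c\le x}(1+\xi_cw)^{-1}$, expanded in powers of $1/w$. If $v\le y$, the second stands for $\prod_{v\le d\le y}(1+\eta_d/w)^{-1}$, expanded in powers of $w$. These two cases cannot occur together, since $J$ is an ideal. For heights $a$ and $b$, we write $F(a,b;w)=F(e,f;w)$, where $e$ is the edge of height $a$ leaving $I$ and $f$ is the edge of height $b$ leaving $J$. We say that $b$ is {\em reachable} from~$a$ if some path has first edge $e$ and last edge $f$.

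\begin{theorem}\label{thm:main}
In each of the cases I--IV, let $\ba,\bb\in(\Z+\half)^k$ belong to the closed chamber $\oC$, and let $W_\bb(z)=\sum_{\sigma\bb=\bb}z^{|\Inv(\sigma)|}$. Then
$$Z(\ba,\bb)=\frac1{W_\bb(z)}\sum_{\sigma\in W}\CT\Bigg[\prod_{H\in\Inv(\sigma)}\frac{z_H-R_H}{1-z_HR_H}\ \prod_{i=1}^kF\big(a_i,(\sigma\bb)_i;w_i\big)\Bigg].$$
The term indexed by $\sigma$ is zero unless $(\sigma\bb)_i$ is reachable from $a_i$ for all $i$, so the sum is finite.
\end{theorem}

The constant terms are well defined, because the coefficient of each monomial in $z,z_0,z_1$ in $S_\sigma$ is a Laurent polynomial, and the factors $F$ involve different variables. Note that $W_\bb(z)=1$ if $\bb\in C$.

To pass from turns to descents, let $\kappa(e)=\xi_c^{1/2}$ for an $N$ edge in column $c$, and $\kappa(e)=\eta_d^{-1/2}$ for an $E$ edge in row $d$. Comparing consecutive edges shows that a path with first edge $e$ and last edge $f$ satisfies
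\begin{equation}\label{eq:convert}
\omega(P)=\val(P)\,\kappa(e)/\kappa(f).
\end{equation}
Thus, under~\eqref{eq:principal} and up to a monomial factor, $Z(\ba,\bb)$ is the generating function by crossings, total number of descents and total major index of $k$-tuples of paths
\begin{itemize}
\item in the plane, in case I;
\item in the half-plane $d\ge c$, in case II with $z_0=0$;
\item on the cylinder $\Z^2/\langle\tau\rangle$, in case III (here $\kappa(\tau f)=q^{-\ell/2}\kappa(f)$, and $W$ preserves $\sum_ih_i$);
\item in the strip $0\le d-c\le\ell$, in case IV with $z_0=z_1=0$.
\end{itemize}
For $k=1$, the last item is the problem solved in~\cite{KM}. For general $z_0$ and $z_1$, the paths may also cross the mirrors and the mirror images of each other, and then $t^{1/2}$ and $q^{1/2}$ mark the number of turns and the sum of their positions.

As an example, take case II with $k=1$. By~\eqref{eq:expand}, the paths that cross the diagonal exactly $r\ge1$ times are enumerated by $([w^{1-r}]-[w^{-1-r}])F(a,-b;w)$. For even $r$, with an $N$ as the first edge and an $E$ as the last, this gives part III of~\cite[Theorem 2.1]{part2}. For an affine example, take two paths on a cylinder. The group $W$ is infinite dihedral, and the factors $S_\sigma$ are
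$$\prod_{i=0}^{j-1}\frac{z-q^{i\ell}w_1/w_2}{1-zq^{i\ell}w_1/w_2}\quad(j\ge0),\qquad\qquad
\prod_{i=1}^{j}\frac{z-q^{i\ell}w_2/w_1}{1-zq^{i\ell}w_2/w_1}\quad(j\ge1).$$

\subsection{Paths with common endpoints}

Order the paths with given endpoints lexicographically, with $N<E$. For a tuple of such paths, let
$$\chi^*(P_1,\dots,P_k)=\sum_{i<j}\chi(P_i,P_j)+\#\{i<j:P_i>P_j\}.$$
In other words, the paths start stacked in the order of their labels, and two paths that first separate in the opposite order are charged one more crossing. For $u,v\ge0$, define
$$M_k=\sum_{P_1,\dots,P_k\in\P_{(0,0)\to(u,v)}}z^{\chi^*(P_1,\dots,P_k)}\prod_{i=1}^k\val(P_i).$$
The second term of $\chi^*$ is an inversion number. Summing over rearrangements, $M_k/(z;z)_k$ is therefore the generating function for multisets of $k$ paths by ordinary crossings and valleys, with a factor $1/(z;z)_m$ for each path of multiplicity $m$.

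\begin{theorem}\label{thm:melon}
Let $g_r=[w^r]G_{(0,0)\to(u,v)}(w)$. Then
\begin{equation}\label{eq:fredholm}
\sum_{k\ge0}\zeta^kz^{\binom k2}\frac{M_k}{(z;z)_k}=\det\left(\delta_{ij}+\zeta z^ig_{j-i}\right)_{i,j\ge0},
\end{equation}
where the determinant is defined by its expansion into principal minors. In addition,
\begin{equation}\label{eq:skew}
\frac{M_k}{(z;z)_k}=\sum_{\substack{\mu\subseteq\lambda\\ \lambda_1\le k}}z^{|\mu|}\,s_{\lambda/\mu}(\xi_1,\dots,\xi_u)\,s_{\lambda/\mu}(\eta_0,\dots,\eta_{v-1}).
\end{equation}
\end{theorem}

At $z=0$, the two expressions for $M_k$ are the two sides of Gessel's Toeplitz identity~\cite{Gessel}. The sum in~\eqref{eq:skew} is the one that Imamura, Mucciconi and Sasamoto~\cite{IMS} related to $q$-Whittaker polynomials.

A {\em Dyck path} is a path from $(0,0)$ to $(u,u)$ with no vertex of negative height. For $u\ge1$, define $D_k$ in the same way as $M_k$, but summing over tuples of Dyck paths and setting $\eta_c=\xi_c$. A partition is {\em even} if all its parts are even.

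\begin{theorem}\label{thm:dyck}
We have
$$\frac{D_k}{(z;z)_k}=\sum_{\substack{\mu\subseteq\lambda\text{ even}\\ \lambda_1\le2k}}z^{|\mu|/2}\,s_{\lambda/\mu}(\xi_1,\dots,\xi_{u-1}).$$
\end{theorem}

\begin{corollary}\label{cor:product}
Under~\eqref{eq:principal}, we have the coefficientwise limits
$$\lim_{k\to\infty}M_k=\prod_{c=1}^u\prod_{d=0}^{v-1}\prod_{r\ge0}\frac1{1-tq^{c+d}z^r},\qquad\qquad
\lim_{k\to\infty}D_k=\prod_{1\le c\le d<u}\ \prod_{r\ge0}\frac1{1-tq^{c+d}z^r}.$$
\end{corollary}

Set $t=1$ and let $u,v\to\infty$ in the first product. For $z=0$ we get the generating function for plane partitions. For $z=q$ we get
$$\prod_{n\ge1}(1-q^n)^{-\binom{n+1}2},$$
which MacMahon conjectured, incorrectly, to enumerate solid partitions. Thus this product enumerates families of lattice paths by total major index plus number of crossings $\chi^*$. A different interpretation was given by Amanov and Yeliussizov~\cite{AY}.

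\section{Proof of the reflection principle}\label{sec:proof-main}

We prove Theorem~\ref{thm:main} by moving all the paths forward from $I_0$ to $I_1$. Some of the resulting positions lie outside $\oC$, and the key fact is that reflecting such a position in a wall changes both sides of the formula by the same factor.

We use the following standard facts about reflection groups~\cite[Chapters 1 and 4]{Hum}. Every $W$-orbit meets $\oC$ exactly once, and stabilizers are finite. Only finitely many forms in $\HH$ are negative at a given point, and if the point is outside $\oC$, then one of them defines a wall of $C$. If $H$ defines a wall and $\theta$ is the reflection in it, then $H\circ\theta=-H$, and the map $H'\mapsto H'\circ\theta$ permutes $\HH\setminus\{H\}$. In our four cases this map preserves the variables $z_{H'}$.

Let $\Gamma$ act on the variable $w$ by $\rho_mw=q^m/w$ and $\tau w=q^\ell w$, that is, as it would act on $q^{h/2}$. Each $\sigma\in W$ has the form $(\sigma\bh)_i=\gamma_ih_{\pi(i)}$ with $\gamma_i\in\Gamma$ and $\pi\in\Sym_k$, so it acts by the same rule on tuples of paths and on $\bw=(w_1,\dots,w_k)$. The substitution $\bw\mapsto\sigma\bw$ preserves constant terms, and it takes $R_H$ to $R_{H\circ\sigma}$. The conditions on the weights ensure that $\omega(\gamma P)=\omega(P)$ for $\gamma\in\Gamma$.

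\subsection{The series for a single path}

\begin{lemma}\label{lem:F}
Let $f$ be an edge leaving $J$, and let $e$ be an edge with tail in $J$.
\begin{enumerate}[(a)]
\item For $\gamma\in\Gamma$, we have $F(\gamma e,\gamma f;\gamma w)=F(e,f;w)$.
\item If $e_N$ and $e_E$ are the two edges with tail $(c,d)\in J$, then $F(e_N,f;w)=w\sqrt{\xi_c/\eta_d}\,F(e_E,f;w)$.
\item Suppose that $e$ has head $(c,d)\in J$. Let $e'$ and $e''$ be the edges with tail $(c,d)$ that are parallel and perpendicular to $e$, respectively. Then $F(e,f;w)=F(e',f;w)+\sqrt{\xi_c\eta_d}\,F(e'',f;w)$.
\item Suppose that no path has first edge $e$ and last edge $f$. Then $F(e,f;w)$ contains only negative powers of $w$ if $f$ is higher than $e$, and only positive powers if $f$ is lower than $e$.
\item The series $F(f,f;w)-1$ contains only negative powers of $w$ if $f$ is an $N$ edge, and only positive powers if it is an $E$ edge.
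\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $\rho_m$ takes column $c$ to row $c+m$, and row $d$ to column $d-m$. If $\rho_m\in\Gamma$, then $\eta_{c+m}/(\rho_mw)=\xi_cw$ and $\xi_{d-m}\,\rho_mw=\eta_d/w$. Thus $\rho_m$ preserves $\beta$ and exchanges the two products in~\eqref{eq:F}, together with their expansions. If $\tau\in\Gamma$, then $\xi_{c-\ell}\,\tau w=\xi_cw$ and $\eta_{d+\ell}/(\tau w)=\eta_d/w$. This proves~(a).

Part (b) holds because only the factor $\beta(e)$ changes. For (c), suppose that $e$ is an $N$ edge. Its tail is $(c,d-1)$, so $F(e,f;w)=(1+\eta_d/w)F(e',f;w)$, and (b) gives the result. The case of an $E$ edge is symmetric.

For (d), we may assume by symmetry that $f$ is higher. Let $(x,y)$ be the tail of $e$ and $(u,v)$ the head of $f$, and suppose that $n_E$ of these two edges are $E$ edges and $n_N=2-n_E$ are $N$ edges. The vector from the head of $e$ to the tail of $f$ is $(p,r)=(u-x-n_E,\,v-y-n_N)$. Put $\epsilon=1-n_E\in\{-1,0,1\}$. The height of $f$ minus that of $e$ equals both $r-p+\epsilon$ and $(v-y)-(u-x)-\epsilon$. Since it is at least $1$, we get $r\ge p$ and $v-y\ge u-x$. The first inequality forces $p<0$, as otherwise there would be a path. The second forces $v>y$, as otherwise $(u,v)$ would be in $J$. Hence the second product in~\eqref{eq:F} is a polynomial in $1/w$, and the highest power of $w$ in $F(e,f;w)$ is $\epsilon+u-x-1=p<0$.

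Finally, $F(f,f;w)$ equals $(1+\xi_c^{-1}w^{-1})^{-1}$ for an $N$ edge and $(1+\eta_d^{-1}w)^{-1}$ for an $E$ edge, which proves~(e).
\end{proof}

\subsection{Terms that vanish}\label{sec:vanish}

Fix $\bb\in\oC$. We abbreviate $Z(\ba)=Z(\ba,\bb)$ and $F(\ba,\bb';\bw)=\prod_iF(a_i,b'_i;w_i)$, and we let
$$T_\sigma(\ba)=\CT\left[S_\sigma(\bw)F(\ba,\sigma\bb;\bw)\right].$$
These definitions do not require that $\ba\in\oC$.

The points of $I_{s+1}\setminus I_s$ have distinct heights of the same parity. If one of them has height $h$, then the edges of heights $h\pm\half$ leaving $I_s$ are the two that end at this point, and those leaving $I_{s+1}$ are the two that start there. At all other heights, the same edge leaves $I_s$ and $I_{s+1}$. Define $\phi_s(h\pm\half)=h$ for each such $h$, and $\phi_s(a)=a$ for all other $a\in\Z+\half$. The map $\phi_s$ is weakly increasing and commutes with $\Gamma$. Paths across correspond bijectively to sequences $h(0),\dots,h(n)$ such that $\phi_s(h(s))=\phi_s(h(s+1))$ for all $s$.

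Since $h-m=\half(h-\rho_mh)$, every $H\in\HH$ is a positive multiple of a form
\begin{equation}\label{eq:form}
\gamma h_i-\gamma'h_j\qquad(\gamma,\gamma'\in\Gamma),
\end{equation}
where now $i=j$ is allowed.

\begin{lemma}\label{lem:vanish}
If $\ba\in\oC$ and $(\sigma\bb)_i$ is not reachable from $a_i$ for some $i$, then $T_\sigma(\ba)=0$.
\end{lemma}

\begin{proof}
The fibers of each $\phi_s$ are intervals. By induction on $n$, the heights reachable from $a$ therefore form an interval that contains $a$, and whose ends are weakly increasing functions of $a$. Let $\delta(a,b)$ be $1$, $0$ or $-1$ according to whether $b$ is above, in, or below this interval. Then $\delta(a,b)$ is weakly decreasing in $a$ and weakly increasing in $b$. Also, $\delta(\gamma a,\gamma b)=\pm\delta(a,b)$, with the minus sign exactly when $\gamma$ is a reflection.

Let $\bb'=\sigma\bb$, and assign degree $\delta(a_i,b'_i)$ to the variable $w_i$. By Lemma~\ref{lem:F}(d) and the hypothesis, every monomial of $F(\ba,\bb';\bw)$ has negative degree. Let $H\in\Inv(\sigma)$, written as in~\eqref{eq:form}. Since $H(\ba)\ge0\ge H(\bb')$, we have $\gamma a_i\ge\gamma'a_j$ and $\gamma b'_i\le\gamma'b'_j$. The degree of $R_H$ is thus a positive multiple of
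$$\delta(\gamma a_i,\gamma b'_i)-\delta(\gamma'a_j,\gamma'b'_j)\le0.$$
As $S_\sigma$ is a power series in these $R_H$, the product $S_\sigma F$ has no monomial of degree zero.
\end{proof}

\subsection{Reflecting in a wall}

\begin{lemma}\label{lem:exchange}
Suppose that $H\in\HH$ defines a wall of $C$, let $\theta$ be the reflection in it, and let $H(\ba)<0$.
\begin{enumerate}[(a)]
\item We have $Z(\ba)=z_HZ(\theta\ba)$.
\item If $F(\theta\ba,\bb';\bw)=R_HF(\ba,\bb';\bw)$ for all $\bb'$, then, for all $\sigma\in W$,
$$T_\sigma(\ba)+T_{\theta\sigma}(\ba)=z_H\big(T_\sigma(\theta\ba)+T_{\theta\sigma}(\theta\ba)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\theta$ is a bijection from the tuples counted by $Z(\ba)$ to those counted by $Z(\theta\ba)$. It preserves $\prod_i\omega(P_i)$, and it permutes the numbers $\chi_{H'}$ for $H'\neq H$ compatibly with the variables $z_{H'}$. In the sequence~\eqref{eq:signs} for $H$, it negates all the terms but the first. Since the second term was negative, $\chi_H$ decreases by one. This proves~(a).

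Part (b) is symmetric in $\sigma$ and $\theta\sigma$, so we may assume that $H\notin\Inv(\sigma)$. Then $\Inv(\theta\sigma)$ consists of $H$ and the forms $H'\circ\theta$ with $H'\in\Inv(\sigma)$, and so
$$S_{\theta\sigma}(\bw)=\frac{z_H-R_H}{1-z_HR_H}\,S_\sigma(\theta\bw).$$
Using the hypothesis, then the substitution $\bw\mapsto\theta\bw$ together with Lemma~\ref{lem:F}(a), and then the hypothesis again, we obtain
\begin{align*}
T_{\theta\sigma}(\ba)-z_HT_{\theta\sigma}(\theta\ba)
&=\CT\left[(z_H-R_H)\,S_\sigma(\theta\bw)\,F(\ba,\theta\sigma\bb;\bw)\right]\\
&=\CT\left[(z_H-R_H^{-1})\,S_\sigma(\bw)\,F(\theta\ba,\sigma\bb;\bw)\right]
=z_HT_\sigma(\theta\ba)-T_\sigma(\ba).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The last sentence of the theorem follows from Lemma~\ref{lem:vanish}. We prove by induction on $n$ that
\begin{equation}\label{eq:goal}
W_\bb(z)\,Z(\ba)=\sum_{\sigma\in W}T_\sigma(\ba)\qquad\text{for all }\ba\in\oC.
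\end{equation}

\medskip\noindent{\bf Base case:} $I=J$. Here $b$ is reachable from $a$ only if $a=b$. If $\ba\neq\bb$, then $\ba\notin W\bb$, and both sides of~\eqref{eq:goal} are zero by Lemma~\ref{lem:vanish}. If $\ba=\bb$, then $Z(\ba)=1$, and it suffices to show that $T_\sigma(\bb)=z^{|\Inv(\sigma)|}$ whenever $\sigma\bb=\bb$.

For such $\sigma$, each $H\in\Inv(\sigma)$ vanishes at $\bb$. Since the $b_i$ are not integers, $H=\pm(h_i-\gamma h_j)$ with $b_i=\gamma b_j$. Assign degree $1$ or $-1$ to $w_i$ according to whether the edge of height $b_i$ leaving $J$ is an $N$ or an $E$ edge. Reflections exchange the two kinds of edges and translations do not, so $R_H$ has degree zero. By Lemma~\ref{lem:F}(e), all the monomials of $F(\bb,\bb;\bw)-1$ have negative degree. Hence $T_\sigma(\bb)=\CT S_\sigma$. For any $\mathbf p\in C$, the linear part of each $H\in\Inv(\sigma)$ is positive at $\mathbf p-\sigma\mathbf p$, so no nonempty product of the monomials $R_H$ is independent of $\bw$. It follows that $\CT S_\sigma=z^{|\Inv(\sigma)|}$.

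\medskip\noindent{\bf Induction step.} Let $Z'$, $F'$ and $T'_\sigma$ be defined with $I_1$ in place of $I$. Let $\bv=\phi_0(\ba)$, where $\phi_0$ acts on each coordinate, and call $\ba'$ a {\em successor} if $\phi_0(\ba')=\bv$. The successors are the possible values of $\bh(1)$. Let $\omega(\ba')$ be the weight of the turns that the paths make in going from $\ba$ to $\ba'$. Then
\begin{equation}\label{eq:step}
Z(\ba)=\sum_{\ba'}\omega(\ba')\,Z'(\ba'),\qquad\qquad T_\sigma(\ba)=\sum_{\ba'}\omega(\ba')\,T'_\sigma(\ba').
\end{equation}
The first equality holds because $H(\ba)\ge0$, so deleting this term from~\eqref{eq:signs} does not alter $\chi_H$. The second follows from Lemma~\ref{lem:F}(c), applied to each path that moves.

Choose a finite set $\Omega\subseteq W$ that is closed under left multiplication by the stabilizer of $\bv$, and that contains every $\sigma$ for which $T_\sigma(\ba)\ne0$, or $T'_\sigma(\ba')\neq0$ for some successor $\ba'\in\oC$. This is possible by Lemma~\ref{lem:vanish}. In view of~\eqref{eq:step}, it is enough to show that every successor satisfies
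\begin{equation}\label{eq:succ}
W_\bb(z)\,Z'(\ba')=\sum_{\sigma\in\Omega}T'_\sigma(\ba').
\end{equation}
We use a second induction, on the number of forms in $\HH$ that are negative at $\ba'$. If there are none, then $\ba'\in\oC$, and~\eqref{eq:succ} holds by the induction on $n$.

Otherwise, $H(\ba')<0$ for some $H$ that defines a wall of $C$. Let $\theta$ be the reflection in it. Since $\phi_0$ is weakly increasing and commutes with $\Gamma$, it preserves weak inequalities between the two terms of~\eqref{eq:form}. Thus $H(\ba)\ge0$ gives $H(\bv)\ge0$, and $H(\ba')<0$ gives $H(\bv)\le0$. It follows that $\theta\bv=\bv$. In particular, $\theta\Omega=\Omega$, and $\theta\ba'$ is a successor at which one fewer form is negative.

Let us check that $F'(\theta\ba',\bb';\bw)=R_HF'(\ba',\bb';\bw)$ for all $\bb'$. There are two kinds of walls.
\begin{itemize}
\item If $H=\pm(h_i-m)$, then $v_i=m$, and $\theta$ changes $a'_i=m\mp\half$ into $m\pm\half$. These are the heights of the two edges starting at a point $(c,c+m)$. By Lemma~\ref{lem:F}(b), $F'$ is multiplied by $(q^{-m/2}w_i)^{\pm1}=R_H$.
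\item Otherwise $H=h_i-\gamma h_j$, where $i\ne j$ and $\gamma$ is the identity or $\tau^{-1}$. Then $v_i=\gamma v_j$ and $a'_i<\gamma a'_j$, so $a'_i$ and $\gamma a'_j$ are the heights of the $E$ edge and the $N$ edge starting at one point, and $\theta$ exchanges them. By Lemma~\ref{lem:F}(a), the $j$th factor of $F'$ equals $F'(\gamma a'_j,\gamma b'_j;\gamma w_j)$. By Lemma~\ref{lem:F}(b), $F'$ is multiplied by $w_i/(\gamma w_j)=R_H$.
\end{itemize}
Now split $\Omega$ into pairs $\{\sigma,\theta\sigma\}$. By Lemma~\ref{lem:exchange}, each side of~\eqref{eq:succ} for $\ba'$ equals $z_H$ times the same side for $\theta\ba'$. This completes both inductions.\qed

\subsection{Proof of Theorem~\ref{thm:plane}}\label{sec:proof-plane}

First we relate sign changes to crossings.

\begin{lemma}\label{lem:signs}
Let $P$ and $Q$ be paths across, with height sequences $h(s)$ and $h'(s)$ satisfying $h(0)\ge h'(0)$. The number of sign changes in $1,\,h(0)-h'(0),\,\dots,\,h(n)-h'(n)$ is $\chi(P,Q)+1$ if the paths have the same first edge and $P$ takes an $E$ step when they first separate, and it is $\chi(P,Q)$ otherwise.
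\end{lemma}

\begin{proof}
Since $\phi_s$ is weakly increasing, the sign of $h(s)-h'(s)$, regarded as an element of $\{1,0,-1\}$, can only change when both paths go through the same vertex. It is zero on common edges. When two paths arrive at a vertex by different edges, the higher one is the $E$ edge, and when they depart by different edges, the higher one is the $N$ edge. Thus the signs before and after a maximal run of common vertices are opposite exactly when the run is a crossing. A run that contains the last edge produces no sign change. A run that contains the first edge produces one exactly when $P$ departs from it by the lower edge.
\end{proof}

If some $B_j$ is not weakly northeast of any $A_i$, both sides in Theorem~\ref{thm:plane} are zero. Otherwise, let $I$ be the set of points that are not weakly northeast of any $A_i$, and let $J$ be the union of $I$ and the set of points weakly southwest of some $B_j$. Then $J\setminus I$ is finite. The $N$ edge $e_i$ with head $A_i=(x_i,y_i)$ leaves $I$, and the $E$ edge $f_j$ with tail $B_j=(u_j,v_j)$ leaves $J$. Their heights form vectors $\ba,\bb\in C$, to which we apply case I of Theorem~\ref{thm:main}.

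Adding the edges $e_i$ and $f_j$ to a path $P\in\P_{A_i\to B_j}$ creates no valleys, so by~\eqref{eq:convert} the extended path has weight $\sqrt{\xi_{x_i}\eta_{v_j}}\val(P)$. The extension creates no crossings either, since no path can visit an endpoint of another. If $\P_{A_i\to B_j}\neq\emptyset$, then $F(e_i,f_j;w)=\sqrt{\xi_{x_i}\eta_{v_j}}\,G_{A_i\to B_j}(w)$, and the terms involving any other pair $(i,j)$ vanish. If $(\sigma\bb)_i=b_{\pi(i)}$, then $\Inv(\sigma)=\{h_i-h_j:i<j,\ \pi(i)>\pi(j)\}$. The theorem now follows from Lemma~\ref{lem:signs}, after cancelling the square roots, whose product does not depend on $\pi$.\qed

\section{Proofs for paths with common endpoints}\label{sec:proof-melon}

\subsection{Summing over the group}

Let $\Phi$ be a finite reduced root system with Weyl group $W$, and let $z_\alpha$ be parameters that are constant on $W$-orbits of roots. Here we write $\Inv(\sigma)=\{\alpha>0:\sigma^{-1}\alpha<0\}$. Let
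$$p=\sum_{\sigma\in W}\prod_{\alpha\in\Inv(\sigma)}z_\alpha,\qquad c(\bw)=\prod_{\alpha>0}\frac{1-z_\alpha\bw^\alpha}{1-\bw^\alpha},\qquad\Delta(\bw)=\prod_{\alpha\in\Phi}\frac{1-\bw^\alpha}{1-z_\alpha\bw^\alpha}.$$
An identity of Macdonald~\cite[Theorem 2.8]{Mac72} states that $\sum_{\sigma\in W}\sigma(c)=p$.

\begin{lemma}\label{lem:sym}
For every $W$-invariant Laurent polynomial $g$,
$$\sum_{\sigma\in W}\CT\Bigg[g\prod_{\alpha\in\Inv(\sigma)}\frac{z_\alpha-\bw^\alpha}{1-z_\alpha\bw^\alpha}\Bigg]=\frac{p^2}{|W|}\CT[g\Delta].$$
\end{lemma}

\begin{proof}
The product on the left equals $\sigma(c)/c$, so the left-hand side is $p\CT[g/c]$. Since $g$ is invariant, we may replace $1/c$ by its average over $W$. We have $1/c=\Delta\cdot c(1/\bw)$ with $\Delta$ invariant, so this average is $p\Delta/|W|$, again by Macdonald's identity.
\end{proof}

We will also use the following consequence of the dual Pieri rule~\cite[Section I.5]{Mac}. For finite sets of variables $X=(X_i)$ and $\xi=(\xi_c)$,
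\begin{equation}\label{eq:pieri}
s_\mu(X)\prod_{c,i}(1+\xi_cX_i)=\sum_\lambda s_{\lambda'/\mu'}(\xi)\,s_\lambda(X).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:melon}}

Repeat the construction of Section~\ref{sec:proof-plane} with $A_i=(0,0)$ and $B_i=(u,v)$ for all $i$, and write $G=G_{(0,0)\to(u,v)}$. Now $\ba$ and $\bb$ are constant vectors, so they lie in $\oC$ and $W_\bb(z)=[k]_z!$. By Lemma~\ref{lem:signs}, $\sum_H\chi_H=\chi^*$. Theorem~\ref{thm:main} and Lemma~\ref{lem:sym} for the root system $A_{k-1}$, where $p=[k]_z!$, give
$$\frac{M_k}{(z;z)_k}=\frac1{k!}\CT\Bigg[\prod_{i\ne j}(1-w_i/w_j)\prod_{i,j}\frac1{1-zw_i/w_j}\prod_iG(w_i)\Bigg].$$
By the Cauchy identity, the middle product is $\sum_\mu z^{|\mu|}s_\mu(\bw)s_\mu(1/\bw)$, where $\mu$ has at most $k$ parts. Hence $M_k/(z;z)_k=\sum_\mu z^{|\mu|}m_\mu$, where
$$m_\mu=\frac1{k!}\CT\Bigg[\prod_{i\ne j}(1-w_i/w_j)\ s_\mu(\bw)s_\mu(1/\bw)\prod_iG(w_i)\Bigg].$$
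We evaluate $m_\mu$ in two ways. Let $n_i=\mu_i+k-i$. Writing Schur polynomials as quotients of alternants and expanding both determinants,
$$m_\mu=\frac1{k!}\CT\Big[\det(w_i^{n_j})\det(w_i^{-n_j})\prod_iG(w_i)\Big]=\det\left(g_{n_j-n_i}\right)_{1\le i,j\le k}.$$
As $\mu$ varies, $\{n_1,\dots,n_k\}$ ranges over all $k$-subsets of $\Z_{\ge0}$, and $\sum_in_i=|\mu|+\binom k2$. Thus $z^{\binom k2}M_k/(z;z)_k$ is the sum of the $k\times k$ principal minors of $(z^ig_{j-i})_{i,j\ge0}$, which proves~\eqref{eq:fredholm}.

On the other hand, we can apply~\eqref{eq:pieri} once with $X=\bw$ and the variables $\xi_1,\dots,\xi_u$, and once with $X=1/\bw$ and the variables $\eta_0,\dots,\eta_{v-1}$. By the orthonormality of Schur polynomials in $k$ variables, $m_\mu=\sum_\lambda s_{\lambda'/\mu'}(\xi)s_{\lambda'/\mu'}(\eta)$, where $\lambda$ has at most $k$ parts. Conjugating both partitions gives~\eqref{eq:skew}.\qed

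\subsection{Proof of Theorem~\ref{thm:dyck}}

Apply case II of Theorem~\ref{thm:main} with $z_0=0$, $I=\{c+d\le0\}$, $J=\{c+d<2u\}$, and $\ba=\bb=(\half,\dots,\half)$. The tuples with nonzero weight are the tuples of Dyck paths, and the forms $h_i+h_j$ stay positive along them. By~\eqref{eq:convert} and Lemma~\ref{lem:signs}, $Z(\ba,\bb)=(\xi_0\xi_u)^{k/2}D_k$. Letting $K(w)=\prod_{0<c<u}(1+\xi_cw)(1+\xi_c/w)$, we have
$$F(\half,\half;w)=\sqrt{\xi_0\xi_u}\,K(w),\qquad\qquad F(\half,-\half;w)=\sqrt{\xi_0\xi_u}\,wK(w).$$
Note that $(\sigma\bb)_i=-\half$ exactly when $h_i\in\Inv(\sigma)$. In this case the extra factor $w_i$ combines with the factor $-w_i$ of $S_\sigma$ to give $-w_i^2$. The sum over $W$ is therefore the one in Lemma~\ref{lem:sym} for the root system $C_k$, with $z_\alpha=z$ on short roots and $z_\alpha=0$ on long roots. Here $p=W_\bb(z)=[k]_z!$.

Let $X=(w_1,w_1^{-1},\dots,w_k,w_k^{-1})$. The product of $1-z\bw^\alpha$ over the short roots equals $(1-z)^{-k}\prod_{i<j}(1-zX_iX_j)$, and so
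$$\frac{D_k}{(z;z)_k}=\Bigg\langle\prod_{1\le i<j\le2k}\frac1{1-zX_iX_j}\ \prod_{0<c<u}\ \prod_{i=1}^{2k}(1+\xi_cX_i)\Bigg\rangle,\qquad\text{where }\ \langle g\rangle=\frac1{|W|}\CT\Bigg[g\prod_{\alpha\in\Phi}(1-\bw^\alpha)\Bigg].$$
By Weyl's integration formula, $\langle\cdot\rangle$ is the average over the compact symplectic group. In particular, $\langle s_\lambda(X)\rangle$ equals $1$ if $\lambda'$ is even and $\lambda$ has at most $2k$ parts, and $0$ otherwise~\cite[Section VII.6]{Mac}. By Littlewood's identity~\cite[Section I.5, Example 5]{Mac}, the first product in the average is $\sum_{\mu'\text{ even}}z^{|\mu|/2}s_\mu(X)$. Applying~\eqref{eq:pieri} and conjugating both partitions finishes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:product}}

Letting $k\to\infty$ removes the bounds on $\lambda_1$ in Theorems~\ref{thm:melon} and~\ref{thm:dyck}. The first limit then follows from the identity~\cite[Section I.5, Example 28]{Mac}
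$$\sum_{\mu\subseteq\lambda}z^{|\mu|}s_{\lambda/\mu}(\xi)s_{\lambda/\mu}(\eta)=\frac1{(z;z)_\infty}\prod_{r\ge0}\prod_{c,d}\frac1{1-z^r\xi_c\eta_d}.$$
For the second, let $\Sigma(\xi)=\sum_{\mu\subseteq\lambda\text{ even}}z^{|\mu|/2}s_{\lambda/\mu}(\xi)$ and $\Pi(\xi)=\prod_{c\le d}(1-\xi_c\xi_d)^{-1}$. The identity
$$\sum_{\lambda\text{ even}}s_{\lambda/\mu}(\xi)=\Pi(\xi)\sum_{\nu\text{ even}}s_{\mu/\nu}(\xi)$$
from~\cite[Section I.5, Example 27]{Mac} gives $\Sigma(\xi)=\Pi(\xi)\,\Sigma(z^{1/2}\xi)$. Iterating, and using $\Sigma(0)=1/(z;z)_\infty$, we obtain $(z;z)_\infty\Sigma(\xi)=\prod_{r\ge0}\Pi(z^{r/2}\xi)$, which is the stated product.\qed

\end{document}
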